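\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theoremalph}{Theorem}
\renewcommand{\thetheoremalph}{\Alph{theoremalph}}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Question}{Question}
\newtheorem{Remark}{Remark}
\newtheorem{Claim}{Claim}

\def\RR{{\mathbb R}}
\def\ZZ{{\mathbb Z}}
\def\CC{{\mathbb C}}
\def\hC{\widehat{\mathbb C}}
\def\cH{{\mathcal H}}
\def\cR{{\mathcal R}}
\def\cS{{\mathcal S}}
\def\cW{{\mathcal W}}
\def\e{\varepsilon}
\def\dist{\operatorname{dist}}
\def\id{\operatorname{id}}

\begin{document}

\title{On the knots and links formed by the periodic orbits of analytic flows}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A flow without singularities on the three-sphere may have no periodic orbit (Kuperberg), and it may have periodic orbits of every knot type (Ghrist). We prove that everything between these two extremes occurs, even in the real-analytic category.

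Given any countable family of links in a closed orientable three-manifold, we build a non-singular analytic vector field whose periodic orbits form exactly these links. It has zero topological entropy, and it can be chosen in a six-parameter analytic family which depends only on the manifold.
\end{abstract}

\section{Introduction}

The periodic orbits of a three-dimensional flow are knots. Since the work of Birman and Williams on the Lorenz attractor~\cite{BW}, the set of their isotopy classes has been studied as an invariant of the flow. For special classes of flows on $S^3$ this set is strongly constrained. Wada~\cite{Wa} classified the links of non-singular Morse--Smale flows, and Franks and Williams~\cite{FW} proved that a smooth flow with positive entropy has infinitely many knot types.

For general flows two extreme behaviors are known; see~\cite{Gy} for a survey. On one side, Seifert's question~\cite{Se} on the existence of a periodic orbit has a negative answer. This is due to Schweitzer~\cite{Sc} in class $C^1$, to K.~Kuperberg~\cite{Ku} in class $C^\infty$, and to G.~and K.~Kuperberg~\cite{KK} in the analytic class. On the other side, Ghrist~\cite{Gh} found flows which contain all knots and links. There are also realization theorems which allow additional orbits: for instance, every locally finite link in $\RR^3$ is a union of orbits of a Beltrami field, up to a diffeomorphism~\cite{EP}.

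This leaves the inverse problem of deciding which sets of knots are \emph{exactly} the set of periodic orbits of a flow. For finite sets the plugs of~\cite{Wi,KK} suffice. Infinite sets raise two difficulties. The hyperbolic sets which produce infinitely many knots also produce all the concatenations of their itineraries. Moreover, an analytic vector field cannot be modified independently near infinitely many orbits. The purpose of this paper is to solve this inverse problem. We know of no earlier solution for non-singular flows, even in class $C^\infty$.
\medskip

In what follows, analytic means real-analytic and $M$ is a closed connected orientable analytic three-manifold. A \emph{link} is a non-empty finite union of disjoint smooth oriented knots.

\paragraph{a-- Prescribing the periodic orbits.}
We consider families of links indexed by a countable set $J$, which may be finite or empty. Repetitions are allowed.

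\begin{Definition}
A vector field $X$ on $M$ \emph{realizes} the family $(L_j)_{j\in J}$ if the set of all its periodic orbits can be partitioned into finite sets $(\Gamma_j)_{j\in J}$ such that $\Gamma_j$, oriented by $X$, is isotopic to $L_j$ for each $j$.
\end{Definition}

\begin{theoremalph}\label{t.A}
Every countable family of links in $M$ is realized by an analytic vector field without singularities. Moreover its periodic orbits are hyperbolic and its topological entropy is zero.
\end{theoremalph}

\begin{Remark}\rm
\begin{enumerate}
\item For any set of knot types in $S^3$, some non-singular analytic flow has one periodic orbit of each of these types and no other periodic orbit. One may take the hyperbolic knots, the slice knots, or a set which is not recursively enumerable.
\item A flow may contain all knots and links and have zero entropy. In particular it need not contain any horseshoe, in contrast with the flows of~\cite{Gh}.
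\end{enumerate}
\end{Remark}

\paragraph{b-- A universal family.}
The dependence on the links can be reduced to six real numbers.

\begin{theoremalph}\label{t.B}
There exist an open box $\Theta\subset\RR^6$ and a family $(X_\theta)_{\theta\in\Theta}$ of non-singular vector fields on $M$, analytic on $M\times\Theta$, with the following property. For every countable family of links in $M$, there is $\theta\in\Theta$ such that $X_\theta$ satisfies the conclusion of Theorem~\ref{t.A}.
\end{theoremalph}

Our construction does not prescribe the way two different links $\Gamma_j$ are linked together, and it is dissipative. We leave the following questions open.

\begin{Question}
Let $K_1,K_2,\dots$ be disjoint knots in $M$. Is there a non-singular analytic flow whose periodic orbits $\gamma_1,\gamma_2,\dots$ are such that $\gamma_1\cup\dots\cup\gamma_n$ is isotopic to $K_1\cup\dots\cup K_n$ for all $n$? Does Theorem~\ref{t.A} hold for volume-preserving flows?
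\end{Question}

\paragraph{c-- The method.}
The main tool is a \emph{sieve}. This is an analytic piece of flow, without periodic orbits, which stops some orbits and lets the others through without moving or knotting them. Proposition~\ref{p.selection} gives a three-parameter family of sieves which can open infinitely many small windows, at prescribed points accumulating on a circle. The windows are selected by the Diophantine properties of the parameters. We then build one return map whose periodic orbits contain all links, and we use two such sieves to discard the unwanted orbits.

Several ingredients are classical. The mirror construction is Wilson's~\cite{Wi}, the planar flow that we rotate is Cherry's flow box~\cite{Ch}, and finitely many auxiliary orbits are removed with the plug of~\cite{Ku,KK}. The symbolic dynamics created by a logarithmic twist goes back to Shilnikov~\cite{Sh}, and we treat it as an anti-integrable limit~\cite{AA}. Our layered braids are close to the arc presentations of Cromwell~\cite{Cr}.

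\section{Preliminaries}

We gather here the classical results that we use, and an arithmetic lemma. We write $u\asymp v$ when $u/v$ stays between two positive constants, and $\|\cdot\|$ for the distance to $2\pi\ZZ$.

\paragraph{a-- Analytic foliations.}
All foliations are oriented, one-dimensional and non-singular. By the embedding theorem of Morrey and Grauert~\cite{Mo,Gr}, an analytic manifold carries an analytic Riemannian metric, smooth functions are approximated by analytic ones, and smooth diffeomorphisms between closed analytic manifolds are $C^\infty$-approximated by analytic ones. It is therefore enough to build an analytic foliation on an analytic manifold diffeomorphic to $M$.

Two analytic foliations can be glued along transverse boundary components by any analytic diffeomorphism which matches an exit component with an entrance component. The charts along the gluing surface are given by the flows of analytic vector fields tangent to the foliations.

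\paragraph{b-- The Kuperberg plug.}
Let $D\subset\RR^2$ be the closed unit disc. Inserting the analytic plug of~\cite{KK} in the vertical foliation of $D\times[0,1]$ gives the following.

\begin{Theorem}[\cite{Ku,KK}]\label{t.plug}
There exist an analytic structure on $D\times[0,1]$, compatible with the smooth structure and standard near the boundary, and an analytic foliation which is vertical near the boundary, such that:
\begin{itemize}
\item no leaf is a circle;
\item a leaf going from the bottom to the top joins two points $(p,0)$ and $(p,1)$;
\item the set $T$ of points $p$ such that the leaf of $(p,0)$ does not reach the top is non-empty.
\end{itemize}
\end{Theorem}

The set $T$ is compact and contained in the interior of $D$. The plug can be substituted for any analytic flow box. A leaf which enters the box through $T$ is then stopped, and the other leaves keep their course outside the box. No new closed leaf appears.

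\paragraph{c-- Layers.}
Let $\hC$ be the Riemann sphere. A \emph{layer} is the manifold $\hC\times[0,1]$, endowed with an analytic structure which induces the standard one on the two boundary spheres, and with an analytic foliation entering transversally through the bottom and exiting transversally through the top. A leaf \emph{crosses} the layer if it joins the bottom to the top. The crossing leaves define the \emph{transition map}, whose \emph{domain} is an open subset of $\hC$.

Layers can be stacked, which composes their transition maps, and they can be conjugated by M\"obius maps. The product structure of a layer is only used to define isotopy classes; it is not required to be analytic, and we smooth it after stacking. The \emph{mirror} of a layer is obtained by applying $s\mapsto 1-s$ and reversing the orientation of the leaves. It has the inverse transition map.

A smooth isotopy $(g_s)$ of $\hC$ from the identity to an analytic diffeomorphism defines a layer, called its \emph{suspension}. The leaves are the curves $s\mapsto(g_s(\zeta),s)$, and the analytic structure is the image of the product one by $(\zeta,s)\mapsto(g_s(\zeta),s)$.

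\paragraph{d-- Alexander's lemma.}
Alexander's proof that links are closed braids replaces each segment which turns in the wrong direction around an axis by a sawtooth, and does not move the other segments; see~\cite{Al} and~\cite[Theorem 2.1]{Bi}. It gives the following relative statement.

\begin{Lemma}\label{l.alexander}
Let $U\subset\RR^3$ be convex and let $\ell$ be an oriented line meeting its interior. Consider a finite polygonal graph in $U\setminus\ell$ with oriented edges. Assume that the edges turn positively around $\ell$ near $\partial U$ and near the vertices of valence different from two. After an isotopy in $U$ which fixes the segments already turning positively, all the edges turn positively around $\ell$.
\end{Lemma}

\paragraph{e-- Liouville numbers with prescribed denominators.}

\begin{Lemma}\label{l.liouville}
Let $m_1<m_2<\cdots$ be a finite or infinite sequence of primes, with $m_1$ larger than an absolute constant and $m_{j+1}\geq e^{5m_j}$. There exists $\xi\in(0,1)$ such that
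$$\dist(m_j\xi,\ZZ)\leq e^{-3m_j/2}\ \text{ for all } j,\qquad \dist(m\xi,\ZZ)\geq e^{-m}\ \text{ for all other integers } m\geq4.$$
\end{Lemma}

\begin{proof}
Set $\alpha_0=\sqrt2-1$. Let $p_j$ be the integer nearest to $m_j\alpha_{j-1}$, and put
$$\alpha_j=\frac{p_j}{m_j}+\frac{\sqrt2}{N_j},\qquad N_j=\lceil 2m_je^{3m_j/2}\rceil.$$
Then $|\alpha_j-\alpha_{j-1}|\leq1/m_j$ and $0<p_j<m_j$. Let $\xi$ be the limit, or the last term, of the $\alpha_j$. One has $|\xi-\alpha_j|\leq2/m_{j+1}$, where $m_{j+1}=\infty$ if $j$ is the last index. This gives $|m_j\xi-p_j|\leq e^{-3m_j/2}$.

Let $m\geq4$ be outside the sequence, and let $j\geq0$ be the first index with $m^4<m_{j+1}$. Then
$$m|\xi-\alpha_j|\leq \frac{2}{m\sqrt{m_{j+1}}}.$$
Recall that $|A+B\sqrt2|\geq1/(4B)$ for all integers $A$ and $B\geq1$. If $j=0$, we obtain $\dist(m\xi,\ZZ)\geq1/(8m)\geq e^{-m}$. If $j\geq1$ and $m\geq2m_j$, we obtain
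$$\dist(m\xi,\ZZ)\geq\frac1{4m\,m_j^2N_j}-\frac{2e^{-5m_j/2}}{m}\geq\frac{e^{-7m_j/4}}m\geq e^{-m}.$$
In the remaining case $m_j^{1/4}\leq m<2m_j$ and $m\neq m_j$. Since $m_j$ is prime, $mp_j/m_j$ is not an integer. Hence $\dist(m\xi,\ZZ)\geq1/(2m_j)\geq1/(2m^4)\geq e^{-m}$.
\end{proof}

\section{Sieves}

In this section we build the layers which select the periodic orbits. A point outside the closed unit disc is written $\zeta=(1+y)e^{i\vartheta}$, and $y>0$ is called its \emph{level}. For $r>1$ we set $\Delta_r=\{|\zeta|\geq r\}\cup\{\infty\}$.

\begin{Definition}
A layer is a \emph{sieve} supported in a compact set $Z\subset\hC$ if:
\begin{enumerate}[i.]
\item it has no closed leaf, and its transition map is the identity on its domain;
\item its leaves are vertical outside $Z\times[0,1]$;
\item any finite set of crossing leaves is carried to vertical segments by an isotopy which is supported in $Z\times[0,1]$ and fixes the boundary.
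\end{enumerate}
\end{Definition}

A stack of sieves is a sieve, whose domain is the intersection of their domains.

\subsection{A layer with a logarithmic twist}

\begin{Proposition}\label{p.twist}
There exist constants $0<r_0<1<R$ and $\nu>2$, positive functions $\rho,\tau$ on $(0,\infty)$ and, for each $\omega>0$, a layer $\cH_\omega$ without closed leaves such that:
\begin{enumerate}[i.]
\item no leaf starting in $\{r_0\leq|\zeta|\leq1\}$ crosses $\cH_\omega$;
\item every leaf starting outside the closed unit disc crosses it, and the transition map satisfies
$$H_\omega\big((1+y)e^{i\vartheta}\big)=(1+\rho(y))\,e^{i(\vartheta+\omega\tau(y))},\qquad H_\omega(\infty)=\infty;$$
\item the leaves starting in $\Delta_R$ are transverse to the spheres $\hC\times\{s\}$;
\item $\rho$ is of class $C^1$ up to $y=0$, and near $y=0$ one has
$$\rho(y)\asymp y^\nu,\qquad e^{-\tau(y)}\asymp y,\qquad -\tau'(y)\asymp1/y.$$
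\end{enumerate}
\end{Proposition}

\begin{proof}
Let $r=|\zeta|$ and $h=(r^2-1)/(r^2+1)$. The function $h$ and the vector fields $\partial_\vartheta$ and $r\partial_r=(1-h^2)\partial_h$ are analytic on $\hC$. On the rectangle $[-1,1]\times[0,1]$ we consider a Cherry flow box
$$W=(1-h^2)\,a(h,s)\,\partial_h+b(h,s)\,\partial_s,\qquad b>0\text{ on the boundary}.$$
This is a gradient-like field whose zeros are one hyperbolic saddle and one hyperbolic sink. The two stable separatrices come from the bottom side and enclose the sink. One unstable separatrix tends to the sink and the other one exits through the top side. We choose the ratio of the eigenvalues of the saddle so that, after rescaling the time, they are $1$ and $-\nu$ with $\nu>2$. This phase portrait persists when $a$ and $b$ are $C^1$-perturbed, so we may take them polynomial.

The vector field $Z_\omega=W+\omega\partial_\vartheta$ is analytic and non-singular on $\hC\times[0,1]$. It has two periodic orbits, which lie over the zeros of $W$. We conjugate it by a map $(\zeta,s)\mapsto(e^{\alpha s+\beta}\zeta,s)$, so that the stable separatrices enter at radii $r_0<1$ and $1$, and the unstable one exits at radius $1$. Items (i), (ii) and (iii) then hold, $\tau$ being the crossing time.

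By~\cite{Ha}, a planar hyperbolic saddle is $C^1$-linearizable. In linearizing coordinates, an orbit which arrives at distance $u$ from the stable separatrix spends the time $-\log u$ in the unit square and leaves at distance $u^\nu$ from the unstable one. The rest of the orbit contributes $C^1$ diffeomorphisms between transversals and $C^1$ transit times. This proves (iv).

It remains to remove the two periodic orbits. Let $\Omega$ be the part of the rectangle swept by the orbits which enter at $r>1$. Its closure does not contain the sink. We insert a Kuperberg plug in a small flow box lying away from $\Omega$, so that the attracting orbit enters through $T$.

Near the saddle, $\Omega$ is one of the four sectors cut out by the separatrices. Hence it is locally contained in an open half-plane $\{\lambda>0\}$, where $\lambda$ is affine and vanishes at the saddle. Choose $q\in T$ with maximal first coordinate. We embed $D$ affinely as a small disc in the transversal $\{\vartheta=0\}$, sending $q$ to the saddle and $T$ into $\{\lambda\leq0\}$. We insert a plug in a short flow box over this disc. It stops the saddle orbit. The orbits which enter at $r>1$ meet this flow box finitely many times and never through $T$, so their transition is unchanged.
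\end{proof}

\subsection{Conjugation by the twist}

Given a layer $\Lambda$, we denote by $\Lambda^\omega$ the stack made of $\cH_\omega$, of $\Lambda$ and of the mirror of $\cH_\omega$. Its transition map is the conjugate of that of $\Lambda$ by $H_\omega$.

\begin{Lemma}\label{l.straight}
One can identify $\Lambda^\omega$ with $\hC\times[0,1]$, by the identity on the boundary, so that the following holds for each $\e>0$. After an isotopy which fixes the boundary and $\Delta_{2R}\times[0,1]$:
\begin{itemize}
\item in the first and in the last third, the leaves over $\Delta_{1+\e}$ are vertical;
\item the middle third is the image of $\Lambda$ by $\varphi\times\id$, where $\varphi$ is a diffeomorphism of $\hC$ such that $\varphi\circ H_\omega=\id$ on $\Delta_{1+\e}$.
\end{itemize}
\end{Lemma}

\begin{proof}
By Proposition~\ref{p.twist}(iii) and isotopy extension, there is a diffeomorphism $F\colon\cH_\omega\to\hC\times[0,1]$ which is the identity on the bottom and makes the leaves starting in $\Delta_R$ vertical. We identify $\Lambda^\omega$ with a product by using $F$ in the first third, its mirror image in the last third, and $F|_{\rm top}\times\id$ in the middle.

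After applying $F$, the leaves starting in $\Delta_{1+\e}$ are parametrized by an embedding $E$ of $\Delta_{1+\e}\times[0,1]$ which is the inclusion on the bottom and on $\Delta_R\times[0,1]$. Let $(\iota_\sigma)$ be an outward radial isotopy of $\hC$, supported in $\{1<|\zeta|<2R\}$, with $\iota_0=\id$ and $\iota_1(\Delta_{1+\e})\subset\Delta_R$. The embeddings
$$(\iota_\sigma^{-1}\times\id)\circ E\circ(\iota_\sigma\times\id)$$
join $E$ to the inclusion, and do not move the bottom nor $\Delta_{2R}\times[0,1]$. Extending this isotopy, we deform $F$ to a diffeomorphism which makes all these leaves vertical. The induced deformation on the three thirds is the required isotopy.
\end{proof}

\begin{Lemma}\label{l.disc}
There is a sieve whose support is a compact subset of $\CC$ and whose domain is the complement of the closed unit disc.
\end{Lemma}

\begin{proof}
Let $\Lambda$ be the vertical layer. The transition map of $\Lambda^1$ is the identity on its domain. This domain is disjoint from the annulus $\{r_0\leq|\zeta|\leq1\}$ and contains the exterior of the unit disc. By Lemma~\ref{l.straight}, finitely many leaves starting in the exterior can be made vertical.

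The disc $\{|\zeta|\leq r_0\}$ is covered by finitely many small homothetic copies of this annulus, all contained in the unit disc. We stack $\Lambda^1$ with the corresponding copies of $\Lambda^1$.
\end{proof}

By conjugation, any closed round disc is the complement of the domain of a sieve, and the support is small when the disc is small. We call it a \emph{disc sieve}. If $\Lambda$ is a sieve supported in a compact subset of $\CC$, then Lemma~\ref{l.straight} shows that the sieve of the unit disc followed by $\Lambda^\omega$ is again a sieve. Its support is contained in a compact subset of $\CC$ which does not depend on $\omega$.

We also conjugate a layer which is not a sieve. The maps
$$A_s(\zeta)=\zeta\exp\Big(is\,\frac{\operatorname{Im}\zeta}{1+|\zeta|^2}\Big),\qquad s\in[0,1],$$
are analytic diffeomorphisms of $\hC$ which preserve each circle $\{|\zeta|=r\}$. Let $\Lambda$ be their suspension. We call $\cS=\Lambda^1$ the \emph{shear layer}. It has no closed leaf. Outside the closed unit disc, its transition map is $S_1$, where
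\begin{equation}\label{e.shear}
S_s(y,\vartheta)=\big(y,\ \vartheta+s\,k(y)\sin(\vartheta+\tau(y))\big),\qquad k=\frac{1+\rho}{1+(1+\rho)^2}.
\end{equation}
The function $k$ is $C^1$ up to $y=0$ and $k(0)=1/2$. By Lemma~\ref{l.straight}, finitely many leaves starting outside the disc are isotopic to the corresponding curves $s\mapsto(S_s(\zeta),s)$, up to a fixed reparametrization of $s$. The isotopy fixes the boundary and the part of the layer over $\Delta_{2R}$.

\subsection{Selection of a sparse sequence}

\begin{Proposition}\label{p.selection}
There exist a bounded open box $\Theta_0\subset\RR^3$, sieves $(\cW_\theta)_{\theta\in\Theta_0}$ supported in a common compact subset of $\CC$, a number $y_0>0$ and an increasing function $\Phi$ with $0<\Phi(y)\leq y/2$, which have the following property.

Let $(\zeta_j)_{j\geq1}$ be a finite or infinite sequence of points whose levels satisfy $0<y_j\leq\Phi(y_{j-1})$. Then there is $\theta\in\Theta_0$ such that:
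\begin{itemize}
\item the domain of $\cW_\theta$ contains every $\zeta_j$;
\item each point $\zeta$ of this domain with $|\zeta|\leq1+y_0$ satisfies $|\zeta-\zeta_j|\leq y_j^3$ for some $j$.
\end{itemize}
\end{Proposition}

A set of levels which satisfies this condition, when listed in decreasing order, will be called \emph{sparse}. A subset of a sparse set is sparse.

\begin{proof}
Consider the two closed discs of radius $1/4$ centered at $1\pm i/4$. They are tangent to the real axis at $1$. We add finitely many closed discs, not containing $1$, so that the interiors of all the discs cover the unit circle minus the point $1$. Let $\Lambda$ be the stack of the corresponding disc sieves. For $u>0$ small, the domain of $\Lambda$ meets the circle of radius $1+u$ in one open arc. This arc is centered at the point $1+u$ and has length $\asymp u^2$.

The sieve of the unit disc followed by $\Lambda^\omega$ is a sieve. For small levels we use the coordinate $t=\tau(y)$. By Proposition~\ref{p.twist}, the domain of this sieve is given there by
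$$\|\vartheta+\omega t\|<w(t),\qquad\text{where } w(t)\asymp e^{-Kt}\text{ and }K=2\nu>4.$$
The function $w$ does not depend on $\omega$. Let $\Theta_0$ be the set of $\theta=(\omega,\delta,\xi)$ such that
$$1<\omega<2,\qquad 1.1<2\pi K/\delta<1.4,\qquad 0<\xi<1.$$
We define $\cW_\theta$ as the stack of the three sieves with speeds $\omega$, $\omega+\delta$ and $\omega+\xi\delta$.

\smallskip\noindent{\it Choice of the parameters.}
Let $(t_j,\vartheta_j)$ be the coordinates of $\zeta_j$ and let $w_j=w(t_j)$. We first choose $\omega$, $\delta$ and primes $m_j$ such that, for all $j$,
\begin{equation}\label{e.nested}
\|\vartheta_j+\omega t_j\|\leq w_j/4,\qquad|\delta t_j-2\pi m_j|\leq w_j/4.
\end{equation}
This is done by nested compact intervals. At step $j$ the two conditions define intervals of length $w_j/(2t_j)$. Their centers are $2\pi/t_j$ apart for $\omega$, and are the points $2\pi m/t_j$ with $m$ prime for $\delta$. By the prime number theorem, the latter become dense in the range of $\delta$ as $t_j\to\infty$. So the intervals chosen at step $j-1$ contain intervals of step $j$ as soon as $t_j$ exceeds a function of $t_{j-1}$. This is ensured by taking $\Phi$ small enough.

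Since $m_j\asymp t_j$, we can also require that the $m_j$ satisfy the assumptions of Lemma~\ref{l.liouville}. Let $\xi$ be given by that lemma. By~\eqref{e.nested}, $\zeta_j$ crosses the first two sieves, and
$$\|\vartheta_j+(\omega+\xi\delta)t_j\|\leq w_j/2+2\pi e^{-3m_j/2}.$$
This is smaller than $w_j$, because $Kt_j\leq1.4\,m_j+1$ and $m_j$ is large. Hence $\zeta_j$ belongs to the domain of $\cW_\theta$.

\smallskip\noindent{\it There is no other window.}
Let $\zeta$ be a point of the domain with $|\zeta|\leq1+y_0$. It lies outside the closed unit disc, and its coordinate $t$ is large if $y_0$ is small. Subtracting the three conditions, we find an integer $m$ such that
$$|\delta t-2\pi m|<2w(t),\qquad\|\xi\delta t\|<2w(t).$$
Hence $\|2\pi m\xi\|<4w(t)$. Since $Kt\geq1.1\,m-1$ and $m$ is large, this gives $\dist(m\xi,\ZZ)<e^{-m}$. By Lemma~\ref{l.liouville}, $m=m_j$ for some $j$. Comparing with~\eqref{e.nested} we get $|t-t_j|\leq1$, so that $w(t)\asymp w_j$, and then
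$$|t-t_j|+\|\vartheta-\vartheta_j\|=O(w_j)=O(y_j^K).$$
The constants do not depend on the sequence. For $y_0$ small this gives $|\zeta-\zeta_j|\leq y_j^3$.
\end{proof}

\section{Layered braids}

In this section we put all the links of $M$ in a normal form. Let $Q$ be a square centered at the origin in a plane with coordinates $(x,y)$. Fix numbers $0<c_1<\dots<c_g$ and very small squares $Q_1,\dots,Q_g\subset Q$ centered at the points $(c_l,0)$. We consider the handlebody
$$\cR=\big(Q\times[0,3]\big)\cup\bigcup_{l=1}^g\big(Q_l\times[3,4]\big)\ \subset\ Q\times\RR/4\ZZ.$$
Its \emph{box} is $Q\times[0,3]$. Diagrams are drawn by projecting along the $y$-direction.

\begin{Definition}
A braid diagram is \emph{layered} if its strands can be totally ordered so that the larger strand passes over at each crossing. A \emph{layered closed braid} is a closed braid in $\cR$ whose diagram is layered in the box and has no crossing in the handles.
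\end{Definition}

Number the ends of the strands from left to right by $a=1,\dots,N$, at the bottom and at the top of the box. A layered closed braid is determined up to isotopy in $\cR$ by three data:
\begin{itemize}
\item the handle $l(a)$ which contains the end $a$; the map $l$ is non-decreasing;
\item the permutation $\pi$ such that the strand starting at $a$ ends at $\pi(a)$;
\item the order on the strands.
\end{itemize}
Indeed, the strands can be put in distinct planes $\{y=\text{const}\}$ and straightened there independently.

\subsection{A universal handlebody}

\begin{Proposition}\label{p.universal}
There exist $g$ and an embedding $\cR\to M$ such that every link in $M$ is isotopic to the image of a layered closed braid.
\end{Proposition}

\begin{proof}
Take a Heegaard splitting of $M$, and write one of its handlebodies as a ball $B$ with $p$ handles. Every link is isotopic to a link in this handlebody which meets the handles in arcs parallel to their cores. We replace each handle by two thinner parallel handles, with opposite orientations, and we sort the arcs according to their direction. The link now runs positively through each of the $2p$ handles.

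We identify $B$ with a cube, so that the handles leave its top face and come back to its bottom face along squares arranged as in $\cR$. This defines an embedding of $\cR$ with $g=2p+1$. The box is a smaller box inside $B$, and the first $2p$ handles extend the given ones. The last handle is an untwisted planar loop in $B$ which closes the box on its right.

The link meets $B$ in a tangle whose arcs enter through the bottom and leave through the top. We apply Lemma~\ref{l.alexander} in $B$, with a line parallel to the $y$-axis and passing through the last loop. The tangle becomes the partial closure, on the right, of a braid $\beta$. So it is enough to show that every braid $\beta$ is itself the partial closure on the right of a layered braid.

Let $\beta$ have $m$ strands. We cut it into successive pieces $\beta_1,\dots,\beta_c$, each with at most one crossing, with $c$ odd. We form a braid $\beta'$ on $c$ blocks of $m$ strands. First $\beta_i$ is applied to the $i$-th block, for all $i$. Then the last block moves to the first position, passing alternately over and under the other blocks. This diagram is layered: one orders the blocks according to their position with respect to the last one, and one orders each block according to its only crossing.

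Let us close the last $c-1$ blocks of $\beta'$ on the right, and view the blocks as bands. We get one band which goes through $\beta_1,\dots,\beta_c$ in this order. It is made straight by $c-1$ Reidemeister moves of the first kind, whose signs add up to zero. Hence it is unknotted and untwisted, and the partial closure of $\beta'$ is $\beta$.
\end{proof}

\subsection{Surgery along a closed braid}

From now on $Q$ is a subset of $\CC$, so that $\cR\subset\hC\times\RR/4\ZZ$.

\begin{Proposition}\label{p.surgery}
There is a closed braid $L_*\subset\hC\times\RR/4\ZZ$, disjoint from $\cR$, such that some Dehn surgery along $L_*$ yields $M$ and induces the embedding of $\cR$ given by Proposition~\ref{p.universal}.
\end{Proposition}

\begin{proof}
By~\cite{Li}, $M$ is obtained from $S^3$ by surgery along a link. By general position, the image of $\cR$ avoids the surgery tori, which gives an embedding of $\cR$ in $S^3$. A second embedding, with the same orientation, is obtained by viewing $\CC\times\RR/4\ZZ$ as the complement of an unknot. These two embeddings differ by isotopies, crossing changes between handles, and full twists of handles. Each crossing change or twist is produced by surgeries along small unknots. Hence the pair $(M,\cR)$ is obtained by surgery along a link $L_0$ in the complement of the second embedding.

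By diffeomorphisms which permute the fibers $\CC\times\{s\}$, one can shrink $\cR$ to a thin neighborhood of a graph whose edges turn positively around the unknot. By Lemma~\ref{l.alexander}, we may therefore assume that $L_0$ is a closed braid disjoint from $\cR$. Finally, $S^3$ is obtained from $\hC\times\RR/4\ZZ$ by surgery along $\{\infty\}\times\RR/4\ZZ$. We add this curve to $L_0$.
\end{proof}

\section{Realization of the links}

In this section we assemble the layers and prove the two theorems.

\subsection{The foliation}\label{ss.foliation}

The functions
$$x=|\zeta+1|-1,\qquad y=|\zeta+i|-1$$
are analytic coordinates near $0\in\CC$. We take for $Q$ a square in these coordinates, so small that it is seen under an angle less than $1/4$ from $-1$ and from $-i$. Let $\cS^h,\cW^h_\theta$ be the layers $\cS,\cW_\theta$ translated by $-i$, and let $\cS^v,\cW^v_\theta$ be their translates by $-1$. The transition map $S^h$ of $\cS^h$ preserves the level $y$, and the transition map $S^v$ of $\cS^v$ preserves the level $x$.

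We place $\cS^h$ over $[0,1]$ and $\cS^v$ over $[1,2]$. Over $[0,3]$ the braid $L_*$ lies outside $Q$. We can prescribe it there by an isotopy outside $\cR$, pushing the difference into short adjacent intervals of time. So we may assume that over $[0,2]$ it consists of leaves of $\cS^h$ and $\cS^v$ which are close to $\infty$. In particular it avoids the supports of the sieves $\cW^h_\theta,\cW^v_\theta$ and of the isotopies which straighten the two shear layers.

\paragraph{The closing layer.}
By isotopy extension, there is a smooth isotopy $(g_s)_{s\in[2,4]}$ of $\hC$, with $g_2=\id$, such that:
\begin{itemize}
\item it follows the strands of $L_*$;
\item for $s\in[2,3]$, it translates a small square centered at $(0,c_l)$ by $(s-2)(c_l,-c_l)$, until it coincides with $Q_l$; this square does not move for $s\in[3,4]$;
\item the periodic orbits of $g_4\circ S^v\circ S^h$ given by $L_*$ are hyperbolic sinks.
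\end{itemize}
Let $G$ be an analytic diffeomorphism close to $g_4$. Near the squares $Q_l$, the map $G\circ g_4^{-1}$ is the composition of a map preserving $x$ followed by a map preserving $y$, both close to the identity. We extend $(g_s)$ by a small isotopy from $g_4$ to $G$, which near the $Q_l$ first preserves $x$ and then preserves $y$. The \emph{closing layer} is the suspension of the resulting isotopy.

The sinks persist for $G\circ S^v\circ S^h$. They form a closed braid isotopic to $L_*$ outside $\cR$, that we still denote by $L_*$. Let $U$ be a small open neighborhood of these sinks, contained in their basins.

\paragraph{The sieves.}
The set $\{y\geq y_0\}\setminus U$ is compact in $\hC$. We cover it by finitely many small closed round discs which avoid $\{y\leq y_0/2\}$, and whose sieves have supports disjoint from the sinks. Let $\mathcal D^h$ be the stack of these disc sieves. We define $\mathcal D^v$ in the same way, with $x$ and $S^h(U)$ in place of $y$ and $U$.

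For $\theta=(\theta',\theta'')\in\Theta:=\Theta_0\times\Theta_0$, we glue cyclically the layers
$$\mathcal D^h,\quad\cW^h_{\theta'},\quad\cS^h,\quad\mathcal D^v,\quad\cW^v_{\theta''},\quad\cS^v,\quad\text{and the closing layer}.$$
We regard the sieves as thin slabs inserted at the times $0$ and $1$. This gives an analytic foliation on a manifold identified with $\hC\times\RR/4\ZZ$, for which $L_*$ is a union of attracting closed leaves.

\paragraph{The surgery.}
We remove small attracting solid tori around the components of $L_*$, with analytic transverse boundaries. We glue back, by analytic diffeomorphisms, solid tori in which all the leaves tend to the core. The gluings are chosen so as to perform the surgery of Proposition~\ref{p.surgery}. We break each core with a Kuperberg plug. We obtain an analytic foliation of $M$, and hence a non-singular analytic vector field $X_\theta$. Nothing so far depends on the links to be realized.

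Let $\Sigma_0$ and $\Sigma_1$ be the bottoms of $\mathcal D^h$ and $\mathcal D^v$. We set
$$F_0=S^h\colon\Sigma_0\dashrightarrow\Sigma_1,\qquad F_1=G\circ S^v\colon\Sigma_1\dashrightarrow\Sigma_0,$$
and we read their indices modulo $2$. An \emph{orbit} is a sequence of points $P_i\in\Sigma_i$, $i\in\ZZ$, with $P_{i+1}=F_i(P_i)$. No layer contains a closed leaf. Hence the periodic orbits of $X_\theta$ correspond to the periodic orbits $(P_i)$, other than the sinks, which belong to the domains of all the sieves. The two have the same multipliers.

\subsection{Itineraries}

Each point has an \emph{incoming level} and an \emph{outgoing level}. On $\Sigma_0$ they are $x\circ G^{-1}$ and $y$; on $\Sigma_1$ they are $y$ and $x$. The incoming level of $F_i(P)$ is the outgoing level of $P$.

We call \emph{corners} the origin of $\Sigma_1$ and, for each $l$, the point $e_l\in\Sigma_0$ close to $(c_l,0)$ where both levels vanish. Near a corner the two levels form a system of coordinates. An \emph{itinerary} is a sequence $(\kappa_i,n_i)_{i\in\ZZ}$, where $\kappa_i$ is a corner of $\Sigma_i$ and $n_i$ is an integer.

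Let $P_i$ be the point close to $\kappa_i$ with incoming level $z_{i-1}$ and outgoing level $z_i$. We measure angles around the center of the shear used in $F_i$. Let $\vartheta_i^-$ be the angle of $P_i$. Let $\vartheta_i^+$ be the angle of $P_{i+1}$ if $i$ is even, and of $G^{-1}(P_{i+1})$ if $i$ is odd. These are analytic functions of $(z_{i-1},z_i)$ and of $(z_i,z_{i+1})$ respectively, and $|\vartheta_i^+-\vartheta_i^-|<1/4$. By~\eqref{e.shear}, the sequence $(P_i)$ is an orbit if
\begin{equation}\label{e.orbit}
\tau(z_i)=2\pi n_i+\Psi_i(z_{i-1},z_i,z_{i+1}),\qquad\text{where }\Psi_i=-\vartheta_i^-+\arcsin\frac{\vartheta_i^+-\vartheta_i^-}{k(z_i)}.
\end{equation}

\begin{Lemma}\label{l.itinerary}
There exist $z_*>0$ and $n_*$ such that, for each itinerary with all $n_i\geq n_*$, the system~\eqref{e.orbit} has a unique solution in $(0,z_*]^\ZZ$. It satisfies $z_i\asymp e^{-2\pi n_i}$, with constants independent of the itinerary. If the itinerary is periodic, the orbit is periodic and hyperbolic.
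\end{Lemma}

\begin{proof}
Take $z_*$ so small that $k\geq2/5$ and that Proposition~\ref{p.twist}(iv) applies on $(0,z_*]$. The argument of the arcsine then lies in $[-5/8,5/8]$. The $\Psi_i$ belong to a finite set of $C^1$ functions on $[0,z_*]^3$. Moreover $\tau^{-1}(t)$ and $|(\tau^{-1})'(t)|$ are both $\asymp e^{-t}$. For $n_*$ large, the map
$$(z_i)\longmapsto\Big(\tau^{-1}\big(2\pi n_i+\Psi_i(z_{i-1},z_i,z_{i+1})\big)\Big)$$
therefore sends $[0,z_*]^\ZZ$ into $(0,z_*]^\ZZ$, and its derivative has norm at most $1/2$ for the supremum norm. This gives the existence, the uniqueness, the estimate and the periodicity. A multiplier of modulus one would give a non-zero bounded solution of the linearized system, which the contraction forbids.
\end{proof}

\subsection{Selection of the orbits: proof of Theorem~\ref{t.A}}

By Proposition~\ref{p.universal}, each $L_j$ is represented by a layered closed braid. To each end $a$ of each of these braids we attach two integers $n^h(a),n^v(a)\geq n_*$, all distinct. Each cycle of the permutation $\pi$ of the braid defines a periodic itinerary
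$$\dots,\ \big(e_{l(a)},n^h(a)\big),\ \big(0,n^v(\pi(a))\big),\ \big(e_{l(\pi(a))},n^h(\pi(a))\big),\ \dots$$
Let $\Gamma_j$ be the finite set of periodic orbits given by Lemma~\ref{l.itinerary} for the cycles of the $j$-th braid. We denote by $y(a)$ and $x(a)$ the outgoing levels which correspond to $n^h(a)$ and $n^v(a)$.

The estimate in Lemma~\ref{l.itinerary} is uniform. So we can take all the integers from one rapidly increasing sequence, using a finite block of it for each braid, in such a way that:
\begin{itemize}
\item the set of all the levels, for all the braids, is sparse and is as close to $0$ as we wish;
\item in each braid, $x(a)$ increases with $a$, and the $y(a)$ are ordered as the strands starting at the ends $a$.
\end{itemize}
The points of these orbits will be called \emph{marked}. Two different marked points have incoming levels which differ by a factor at least two, and the same holds for their outgoing levels.

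We apply Proposition~\ref{p.selection} to the marked points of $\Sigma_0$ and to those of $\Sigma_1$. This defines $\theta=(\theta',\theta'')$. The marked points belong to the domains of all the sieves, so each $\Gamma_j$ is a set of hyperbolic periodic orbits of $X_\theta$.

\begin{Claim}
The vector field $X_\theta$ has no other periodic orbit.
\end{Claim}

\begin{proof}
Let $(V_i)$ be a periodic orbit, different from the sinks, which crosses all the sieves. It avoids $U$ and $S^h(U)$. Because of $\mathcal D^h$ and $\mathcal D^v$, its outgoing levels are smaller than $y_0$. By Proposition~\ref{p.selection}, for each $i$ there is a marked point $P_i\in\Sigma_i$, with outgoing level $z_i$, such that $|V_i-P_i|\leq z_i^3$.

Between $V_i$ and $P_i$ one has $|\tau'|=O(1/z_i)$. Hence their phases $\vartheta+\tau$ in~\eqref{e.shear} differ by $O(z_i^2)$, and so do their images by $F_i$. It follows that
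\begin{equation}\label{e.close}
|F_i(P_i)-P_{i+1}|=O(z_i^2+z_{i+1}^3).
\end{equation}
The points $F_i(P_i)$ and $P_{i+1}$ are both marked. If they were different, their incoming levels would differ by at least $z_i/2$, and their outgoing levels by at least $z_{i+1}/2$. Since the levels are Lipschitz functions near the corners and the $z_i$ are small, this would contradict~\eqref{e.close}. So $(P_i)$ is one of the marked orbits.

Let $(\kappa_i,n_i)$ be its itinerary. The phase of $P_i$ is within $\arcsin(5/8)$ of $2\pi n_i$, so the phase of $V_i$ is within $\pi/2$ of $2\pi n_i$. Thus the levels of $(V_i)$ solve the same system~\eqref{e.orbit}. By uniqueness, $V_i=P_i$.
\end{proof}

\begin{Claim}
The link $\Gamma_j$ is isotopic to $L_j$.
\end{Claim}

\begin{proof}
The link $\Gamma_j$ crosses each layer along finitely many leaves. We straighten them in the sieves, and we replace them in the shear layers by the motions~\eqref{e.shear}. These isotopies fix $L_*$, so they do not change the isotopy class in $M$. We obtain a closed braid in $\cR$.

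At time $1$, the strands have abscissas $x(a)$, which increase with $a$. The abscissas do not change during $[1,2]$. During $[2,3]$ they are equal to $x(a)+(s-2)c_{l(a)}$, and keep their order because $l$ is non-decreasing. During $[3,4]$ the strand $a$ goes through the handle $l(a)$. The first half of the isotopy from $g_4$ to $G$ does not change the abscissas either. So there is no crossing in this part of the diagram.

There remain the second half of the isotopy from $g_4$ to $G$ and the interval $[0,1]$. There the strand starting in position $a$ stays in the plane $\{y=y(a)\}$, and it ends at the abscissa $x(\pi(a))$. We have obtained the layered closed braid which represents $L_j$.
\end{proof}

The two claims show that $X_\theta$ realizes $(L_j)$. The marked points form a discrete set, so no periodic orbit is accumulated by other periodic orbits. A non-singular $C^2$ flow on a closed three-manifold with positive entropy contains a suspended horseshoe, by Katok's theorem~\cite{Ka} in its version for flows~\cite{LY}. Hence the entropy of $X_\theta$ is zero. This proves Theorem~\ref{t.A}. \qed

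\subsection{Dependence on the parameters: proof of Theorem~\ref{t.B}}

The foliations of Section~\ref{ss.foliation} do not depend on the links. It remains to arrange them in an analytic family on $M$.

The parameter only enters through the speeds of six layers $\cH_\omega$ and of their mirrors. These speeds stay in a compact subset of $(0,\infty)$. The field $Z_\omega$ is analytic in $\omega$. So are the flow boxes of the plugs, when they are obtained by flowing fixed transverse discs during a fixed short time. We can therefore make all the gluings simultaneously for $\theta$ in a neighborhood of $\overline\Theta$. We get an analytic manifold, with a proper analytic submersion to the parameter space and an analytic foliation tangent to the fibers.

A proper analytic submersion onto an open box is analytically trivial: one chooses an analytic metric and lifts horizontally the segments issued from the center. The leaves $L_*$ are hyperbolic and attracting for all parameters. Hence they are surrounded by smooth families of transverse tori, which we approximate by analytic families. These families are analytically trivial, so the surgery can be made with solid tori and plugs which do not depend on $\theta$.

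We obtain a proper analytic submersion onto $\Theta$ whose fibers are diffeomorphic to $M$. We trivialize it analytically as $M\times\Theta$, so that the central fiber is identified with $M$ in the isotopy class used in the proof of Theorem~\ref{t.A}. The identifications used in that proof depend continuously on $\theta$, so they are isotopic to the analytic ones on every fiber. The unit vector field tangent to the foliation, for an analytic metric on $M$, is the required family $(X_\theta)$. \qed

\end{document}
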